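# Szegő kernels without Ricci bounds, and two conjectures on logarithmic flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt, Xiao and Xu proved a boundary expansion for the Szegő kernel of the circle bundle over a noncompact polarized manifold, and characterized its logarithmic term. They assume that the base carries a complete Kähler metric and that the Ricci curvature is bounded below. We weaken both hypotheses, and obtain a necessary and sufficient condition for a large class of metrics on arbitrary domains in $\mathbb C^n$. We then settle their two conjectures and their open question. Every homogeneous Kähler metric is Szegő and Bergman logarithmically flat. Szegő logarithmic flatness does not imply Bergman logarithmic flatness, either for complete Kähler metrics or for compact pseudo-Einstein boundaries.

## 1. Introduction

Write $dd^c=\frac i2\partial\bar\partial$. Let $(L,h=e^{-\varphi})$ be a positive line bundle on a complex $n$-manifold $M$. It defines a Kähler metric $g$, with $\omega=dd^c\varphi$ and $\operatorname{Ric}=-dd^c\log\det g$. Let $\mathcal B_k$ be the Bergman function of $(L^k,h^k)$ for the volume form $dV_g$. Put $\rho=1-|v|^2$ on $L^*$, and let $\Pi$ be the Szegő kernel of the circle bundle $S=\{\rho=0\}$. With no further hypothesis, [EXX, Theorem 3.1] gives

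$$\Pi(v,v)=\sum_{k\ge0}\mathcal B_k(x)(1-\rho(v))^k,\qquad v\in L_x^*,\ |v|<1. \tag{1}$$

Let $a_j$ and $\tilde a_j$ be the universal Tian–Yau–Zelditch–Catlin coefficients of $L^k$ and $L^k\otimes K_M$. Following [EXX], the metric $g$ is

- *Szegő logarithmically flat* if $a_j=0$ for all $j>n$;
- *Bergman logarithmically flat* if $\tilde a_j=0$ for all $j>n+1$.

Call $(L,h)$ **regular over** an open set $U\subset M$ if the following hold.

1. $\mathcal B_k\sim\pi^{-n}\sum_j a_jk^{n-j}$ in $C^\infty_{\rm loc}(U)$.
2. Over $U$ we have $\Pi=\phi\rho^{-n-1}+\psi\log\rho$, with $\phi,\psi$ smooth up to $S$ and $\phi|_S=n!/\pi^n$.
3. Over any subset of $U$, $\psi=O(\rho^{N+1})$ if and only if $a_{n+1}=\dots=a_{n+1+N}=0$ there.

### Previous results

For compact $M$, properties 1 and 2 are classical. Lu and Tian [LT] showed that the vanishing of $\psi$ forces $a_j=0$ for $j>n$. The main theorem of [EXX] (Theorems 1 and 2 there) says that $(L,h)$ is regular over $M$ provided that

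- (a) $M$ admits a complete Kähler metric, and
- (b) $\operatorname{Ric}\ge-C\omega$.

Hsiao, Marinescu and Wang [HMW] had obtained expansions when $g$ is complete and (b) holds. Palmieri and Shen [PS] prove the Lu–Tian correspondence for functions on compact Sasakian manifolds, and for $(n,0)$-forms on complete ones.

Logarithmic flatness was known for compact locally homogeneous metrics and for locally symmetric metrics [EZ, ALZ, EXX1, EXX]. Explicit kernels over bounded homogeneous domains are given in [IPY]. Conjecture 4.11 of [EXX] predicts Szegő logarithmic flatness for every polarized homogeneous metric.

Bergman logarithmic flatness does not imply Szegő logarithmic flatness [EXX, LS]. The converse implication is proved in [EXX] for Kähler–Einstein metrics and left open in general. Conjecture 4.12 there predicts it for pseudo-Einstein boundaries of CR dimension $n\ge2$. The case $n=1$ follows from a theorem of Takeuchi [Ta].

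### New results

Our first theorem replaces (a) and (b) by the existence of plurisubharmonic (psh) minorants.

**Theorem A.** *Let $U\subset M$ be open. Suppose that $M$ is an open subset of a manifold $X$ that admits a complete Kähler metric, and that $L$ extends to $X$. Suppose that, for some integer $m\ge0$, there are psh weights $\varphi_1$ on $L$ and $\varphi_2$ on $L^m\otimes K_X^{-1}$ over $X$, possibly singular, such that*

- *(A1) $\varphi_1\le\varphi$ on $M$, with equality on $U$;*
- *(A2) $\varphi_2\le m\varphi-\log\det g$ on $M$, and $e^{-\varphi_2}\in L^1_{\rm loc}(U)$.*

*Then $(L,h)$ is regular over $U$.*

The theorem of [EXX] is the case $X=M=U$ with equality in both (A1) and (A2). On domains we also obtain a converse.

**Theorem A′.** *Let $M\subset\mathbb C^n$ be any domain, let $L$ be trivial, and suppose that $\det g\le Ce^{m\varphi}$ for some integer $m\ge0$. The following are equivalent.*

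- *(i) $\Pi(v,v)$ is unbounded on every fibre disc.*
- *(ii) $(L,h)$ is regular over $M$.*
- *(iii) $\varphi$ extends to a psh function on the envelope of holomorphy of $M$.*

On a pseudoconvex domain, therefore, the volume bound alone suffices. For example, it covers the metric $(2+\sin x^2)|dz|^2$ on $\mathbb C$, where $x=\operatorname{Re}z$, which violates (b). Example 3.1 shows that (A2) cannot be dropped, even for complete metrics.

The next theorem proves Conjecture 4.11 of [EXX], together with its Bergman analogue, and needs no polarization.

**Theorem B.** *On every homogeneous Kähler manifold of dimension $n$, we have $a_j=\tilde a_j=0$ for all $j>n$.*

The next answers the open question.

**Theorem C.** *For every $n\ge5$ there is a complete polarized Kähler metric on $\mathbb B^2\times\mathbb C^{n-2}$, with $-4\omega\le\operatorname{Ric}\le0$, that is Szegő logarithmically flat but not Bergman logarithmically flat.*

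The last disproves Conjecture 4.12.

**Theorem D.** *The bounded strictly pseudoconvex domain*

$$\Omega=\Big\{z\in(\mathbb C^*)^3:\ \sum_{j=1}^3(\log|z_j|)^2<1\Big\}$$

*has a pseudo-Einstein contact form $\theta$ such that the Szegő kernel for $\theta\wedge(d\theta)^2$ has no logarithmic term. The same holds for Fefferman's surface measure. The logarithmic coefficient of the Bergman kernel is nonzero at every boundary point.*

In particular $\partial\Omega$ is nowhere spherical. So the Szegő-kernel version of Ramadanov's conjecture (see [CE, EZ]) fails for a domain in $\mathbb C^3$. The earlier counterexamples in [EZ] are disc bundles over compact manifolds.

We do not decide the question of Theorem C in dimensions $2,3,4$, or the statement of Conjecture 4.12 restricted to $n\ge3$.

## 2. Weighted Bergman kernels

For a positive continuous function $W$ on an open set $V\subset\mathbb C^n$, put

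$$K_V[W](z)=\sup\Big\{|f(z)|^2: f\in\mathcal O(V),\ \int_V|f|^2W\,d\lambda\le1\Big\}.$$

This is decreasing in $V$ and in $W$. Also $K_V[|F|^2W]=|F|^{-2}K_V[W]$ for every zero-free holomorphic $F$. We use two standard facts.

**The local expansion** ([BBS], [HM], [MM], [EXX1, Proposition 5.1]). Let $V$ be pseudoconvex, and let $\varphi,\sigma$ be smooth on $V$. Assume that $\omega=dd^c\varphi>0$ and $\eta=dd^c\sigma\ge-C\omega$. Then, in $C^\infty_{\rm loc}(V)$,

$$\frac{e^{-k\varphi-\sigma}K_V[e^{-k\varphi-\sigma}]}{\det g}\sim\mathsf B(\omega,\eta):=\pi^{-n}\sum_{j\ge0}b_j(\omega,\eta)k^{n-j}. \tag{2}$$

The $b_j$ are local invariants of $(\omega,\eta)$, independent of $V$. The expansion is uniform for compact smooth families of data on a closed ball. We have $a_j=b_j(\omega,\operatorname{Ric})$ and $\tilde a_j=b_j(\omega,0)$.

**The Paley–Wiener formula.** Let $V\subset N\times\mathbb C^d$ be open, with coordinates $(z,w=x+iy)$ and fibres $\mathbb R^d+iQ_z$, where $Q_z$ is nonempty and convex. Let $W$ be independent of $x$. The representation $f=\int\hat f(z,\xi)e^{i\xi\cdot w/2}d\xi$ and Plancherel's theorem give

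$$K_V[W](z,w)=\frac1{(4\pi)^{d}}\int_{\mathbb R^d}e^{-\xi\cdot y}K_N[W_\xi](z)\,d\xi,\qquad W_\xi(z)=\int_{Q_z}e^{-\xi\cdot y}W\,dy. \tag{3}$$

In our applications $W_\xi$ is either continuous or identically infinite. In the latter case $K_N[W_\xi]=0$.

The following computation is the familiar one for Siegel–Jacobi domains, done over an arbitrary weighted base.

**Lemma 2.1.** *Let $\tau$ be a holomorphic map from a domain $N$ to the symmetric $m\times m$ matrices with $Y=\operatorname{Im}\tau>0$. On $N\times\mathbb C^m$ put $q=2y^tY^{-1}y$, and write $w=p+\tau p'$ with $p,p'\in\mathbb R^m$. Then*

$$dd^cq=\tfrac i2\,\vartheta^tY^{-1}\wedge\bar\vartheta=\sum_j dp_j\wedge dp'_j,\qquad \vartheta=dw-(d\tau)Y^{-1}y=dp+\tau\,dp'.$$

*If $\omega_N$ is a Kähler form on $N$, then $\omega_N+dd^cq$ is Kähler and $\det g=\det g_N/\det Y$. For every weight $W$ on $N$,*

$$K_{N\times\mathbb C^m}[We^{-kq}]=(k/\pi)^m e^{kq}(\det Y)^{-1/2}K_N[W(\det Y)^{1/2}]. \tag{4}$$

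*Proof.* The statements about $dd^cq$ and $\det g$ follow by differentiation. For (4), the transformed weight in (3) is

$$(\pi/2k)^{m/2}\,W(\det Y)^{1/2}e^{\xi^tY\xi/8k}.$$

Its last factor is the squared modulus of a zero-free holomorphic function, so it can be taken out of $K_N$. It remains to use

$$\int e^{-\xi\cdot y-\xi^tY\xi/8k}d\xi=(8\pi k)^{m/2}(\det Y)^{-1/2}e^{kq}.\qquad\square$$

## 3. Proofs of Theorems A and A′

The method is localization by $L^2$ estimates with singular weights, in the spirit of [Be, HM].

*Proof of Theorem A.* Take concentric coordinate balls $B_1\Subset B_2\Subset B_3\Subset B\Subset U$, and trivialize $L$ near $\bar B$. Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$. Write $\mathcal B_k^V$ for the Bergman function of an open subset $V$, and $\|\cdot\|_V$ for the norm with weight $e^{-k\varphi}dV_g$. All estimates below are uniform for $x\in B_1$.

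Choose $f\in\mathcal O(B)$ with $\|f\|_B=1$ and $|f(x)|^2e^{-k\varphi(x)}=\mathcal B^B_k(x)$. Then

$$\mathcal B_k^B(x)\le\mathcal B_k^{B_2}(x)\|f\|^2_{B_2}.$$

By (2), these two Bergman functions have the same expansion. Hence $\|f\|_{B\setminus B_2}=O(k^{-\infty})$. The function $k\varphi$ has bounded oscillation on balls of radius $1/k$, so the sub-mean-value inequality gives

$$|f|^2e^{-k\varphi}=O(k^{-\infty})\quad\text{on }\operatorname{supp}\bar\partial\chi.$$

For $k>m$ consider the weight $\Phi_k=(k-m)\varphi_1+\varphi_2$ on $L^k\otimes K_X^{-1}$. It is psh on $X$ and satisfies $dd^c\Phi_k\ge\omega$ on $U$. On $M$ it satisfies $\Phi_k\le k\varphi-\log\det g$.

Regard $f\bar\partial\chi$ as an $(n,1)$-form with values in $L^k\otimes K_X^{-1}$. Demailly's $L^2$ theorem for psh weights on manifolds admitting a complete Kähler metric [De, Théorème 5.1] gives a solution of $\bar\partial u=f\bar\partial\chi$ with

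$$\|u\|_M^2\le\int_X|u|^2e^{-\Phi_k}d\lambda\le C\int_{\operatorname{supp}\bar\partial\chi}|f|^2e^{-(k-m)\varphi}e^{-\varphi_2}d\lambda=O(k^{-\infty}).$$

The last step uses $e^{-\varphi_2}\in L^1_{\rm loc}(U)$. Since $u$ is holomorphic on $B_3$, we also have $|u(x)|^2e^{-k\varphi(x)}=O(k^{-\infty})$. Testing with the global holomorphic section $\chi f-u$ gives

$$0\le\mathcal B_k^B-\mathcal B_k=O(k^{-\infty})\quad\text{on }B_1. \tag{5}$$

Restriction from $M$ to $B$ is a contraction. So the difference $R_k$ of the two reproducing kernels is positive semidefinite, and $|R_k(z,w)|^2\le R_k(z,z)R_k(w,w)$. Cauchy's estimates on polydiscs of radius $1/k$ now extend the bound in (5) to all derivatives on compact subsets of $B_1$. This proves property 1.

In [EXX, §§3.2–3.3], properties 2 and 3 are deduced by inserting property 1 into (1). That deduction is local on the base and makes no other use of (a) or (b). It therefore applies over $U$. $\square$

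*Proof of Theorem A′.* The envelope $\hat M$ is a Stein Riemann domain over $\mathbb C^n$, so its canonical bundle is trivial. If (iii) holds, apply Theorem A with $X=\hat M$, with $\varphi_1$ the extension of $\varphi$, and with $\varphi_2=-\log C$. This gives (ii). Clearly (ii) implies (i).

Assume (i). By (1), $\sum_k\mathcal B_k(x)=\infty$ for every $x$. Comparison with balls gives $\mathcal B_k=O(k^n)$ locally uniformly. Hence $K_k=e^{k\varphi}\mathcal B_k$ satisfies $\limsup_k\frac1k\log K_k=\varphi$ on $M$.

Extend $K_k$ to $\hat M$ by $\hat K_k=\sup_{\|f\|\le1}|\hat f|^2$, where $\hat f$ is the holomorphic extension of $f$. Every compact subset of $\hat M$ lies in the holomorphic hull of a compact subset of $M$. So the psh functions $\frac1k\log\hat K_k$ are locally uniformly bounded above. The upper semicontinuous regularization of their upper limit is psh and equals $\varphi$ on $M$. $\square$

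**Example 3.1.** On the unit disc take a smooth radial Kähler potential $\varphi=\Phi(t)$, $t=\log|z|^2$, with $\Phi''=(t\log|t|)^{-2}$ near $t=0$. The metric is complete and has infinite area, and $\varphi$ is bounded. Circular means of $|f|^2$ increase, so no nonzero holomorphic function is square integrable. Thus $\Pi\equiv0$.

On the other hand $a_2=\frac13\Delta R\not\equiv0$. Otherwise the radial scalar curvature $R$ would be constant, (b) would hold, and $\Pi$ would be nonzero. So properties 1–3 all fail, although (a) and (A1) hold.

## 4. Proof of Theorem B

In this section an *invariant form* is an invariant closed real $(1,1)$-form. We must show that $\mathsf B(\omega,0)$ and $\mathsf B(\omega,\operatorname{Ric})$ are polynomials in $k$.

For unimodular groups this is an index computation. In general we take a Fourier transform along an abelian ideal whose reduced spaces are unimodular. This leaves a quotient of gamma functions, which we show to be a polynomial.

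### 4.1. Two local lemmas

Let $\mathfrak h$ be a transitive Lie algebra of holomorphic Killing fields on a germ $(Z,\omega)$ of dimension $n$. Let $\eta$ be an invariant form.

**Lemma 4.1.** *If $\mathfrak h$ is unimodular, then $\mathsf B(\omega,\eta)$ is a polynomial in $k$.*

*Proof.* The Killing form of $\mathfrak h$ is negative definite on the isotropy algebra, so the isotropy algebra has an invariant complement. An invariant vector field therefore corresponds to an element $v$ centralizing the isotropy algebra. Its divergence is $\pm\operatorname{tr}\operatorname{ad}v=0$. Hence every $\mathfrak h$-invariant $(2n-1)$-form is closed.

For small $t$ put $\omega_t=\omega+t(\eta-\operatorname{Ric})$. The ratio $\nu(t)=\omega_t^n/\omega^n$ is constant on $Z$. So, up to the factor $\nu(1/k)^{-1}$, the weight in (2) is the untwisted weight of $\omega_{1/k}$. By the uniformity of (2), we have the identity of formal series

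$$\mathsf B(\omega,\eta)=\pi^{-n}\sum_j\nu(1/k)\,a_j(\omega_{1/k})\,k^{n-j}.$$

Alexakis and Hirachi [AH, Main Theorem and §1.2] proved a universal local identity

$$a_j(\omega_t)\,\omega_t^n=C_j\operatorname{Td}_j(\omega_t)\wedge\omega_t^{n-j}+d\beta_j(\omega_t).$$

Here $\beta_j$ is built naturally from the metric, and the Todd term is absent for $j>n$.

The form $\beta_j(\omega_t)$ is $\mathfrak h$-invariant. So is the Chern–Weil transgression from $\operatorname{Td}_j(\omega)$ to $\operatorname{Td}_j(\omega_t)$. By the first paragraph, the right side equals $C_j\operatorname{Td}_j(\omega)\wedge\omega_t^{n-j}$. Thus $\nu(t)a_j(\omega_t)$ is a polynomial in $t$ of degree at most $n-j$, and it is zero for $j>n$. $\square$

**Lemma 4.2.** *Let $\mathfrak v\subset\mathfrak h$ be an abelian ideal whose orbits are complex submanifolds of dimension $m$. Let $N$ be the local orbit space. Suppose that $\iota_X\eta=0$ for all $X\in\mathfrak v$; this holds in particular for $\eta=\operatorname{Ric}$. Then*

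$$\mathsf B(\omega,\eta)=(k/\pi)^m\,\mathsf B(\omega_N,\eta_N).$$

*Here $\omega_N$ is the quotient Kähler form and $\eta_N=\eta+\frac12(\operatorname{Ric}_N-\operatorname{Ric})$. Both are invariant forms on $N$.*

*Proof.* For $X,X'\in\mathfrak v$ the function $\omega(X,X')$ is constant. The orbits are symplectic, so an element of $\mathfrak v$ that vanishes at one point vanishes identically. Thus $\mathfrak v$ is a symplectic vector space of dimension $2m$.

Choose a Darboux basis, and holomorphic coordinates $(z,w)$ in which its first half is $\partial_{x_1},\dots,\partial_{x_m}$. The second half generates the translations of $w$ by the columns of a holomorphic matrix $\tau(z)$. By Riemann's bilinear relations, $\tau$ is symmetric and $Y=\operatorname{Im}\tau>0$.

A common level set of the Hamiltonians of $\mathfrak v$ is $\omega$-orthogonal to the orbits. It is therefore a complex transversal, and we may take it to be $\{w=0\}$. Its translates are the sets on which $p,p'$ are constant. So $\omega-dd^cq$ annihilates $\mathfrak v$ and, being closed, equals $\omega_N$.

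Lemma 2.1 gives $\operatorname{Ric}=\operatorname{Ric}_N+dd^c\log\det Y$. The formula now follows from (2) and (4). $\square$

### 4.2. Structure theory

We may assume that $M$ is simply connected. We use the theorem of Dorfmeister and Nakajima [DN] in the following form; see also the summary in [AHK, §1].

> There is a connected transitive group of holomorphic isometries of $M$ whose Lie algebra is *quasi-normal*: $\operatorname{ad}X$ has real spectrum for every $X$ in the radical. This Lie algebra has an abelian ideal $\mathfrak v$ with complex orbits. The quotient $M/\exp\mathfrak v$ is an equivariant holomorphic fibre bundle over a homogeneous bounded domain $\mathcal D$, and its fibre is a flag manifold.

By Lemma 4.2 we may replace $M$ by $M/\exp\mathfrak v$, provided we allow an arbitrary invariant form $\eta$. Let $\mathfrak g$ be the induced algebra of Killing fields, which is again quasi-normal. It suffices to prove that $\mathsf B(\omega,\eta)$ is a polynomial at one point.

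Let $\mathfrak r$ be the radical of $\mathfrak g$, and let $\mathfrak k_l+\mathfrak a_l+\mathfrak n_l$ be an Iwasawa decomposition of a Levi factor. Put $\mathfrak s=\mathfrak r+\mathfrak a_l+\mathfrak n_l$. By Lie's theorem, $\operatorname{ad}X$ has real spectrum on $\mathfrak g$ for all $X\in\mathfrak s$.

Let $\mathfrak u$ be the stabilizer of a point $o\in\mathcal D$. It preserves a compact fibre $F$, so it generates a relatively compact group of isometries. Hence $\operatorname{ad}X$ is semisimple with imaginary spectrum for $X\in\mathfrak u$. An element of $\mathfrak s\cap\mathfrak u$ is therefore central. It has a zero on $F$, because $\chi(F)\ne0$, and so it vanishes identically.

The group $\operatorname{Aut}(\mathcal D)^0$ is linear, and its isotropy groups are its maximal compact subgroups [Ka]. So $\mathfrak k_l$ fixes some point of $\mathcal D$. Thus $\mathfrak g=\mathfrak s\oplus\mathfrak u$ for that point, and by dimension for every $o$.

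It follows that $\mathfrak s$ generates a split solvable group acting simply transitively on $\mathcal D$. It is a normal $j$-algebra for the complex structure $J$ of $T_o\mathcal D$. By Pyatetskii-Shapiro's theorem [Py], $\mathfrak s=\mathfrak a\oplus\bigoplus_\alpha\mathfrak s_\alpha$, where $\mathfrak a$ is abelian, with a basis $H_1,\dots,H_r$ and dual basis $\epsilon_1,\dots,\epsilon_r$. The roots $\alpha$ are among

$$\epsilon_j,\qquad \epsilon_j/2,\qquad(\epsilon_j\pm\epsilon_i)/2\quad(i<j).$$

Write $\mathfrak s^\pm_{ij}$ for the last root spaces and $n_{ij}$ for their common dimension. Then

$$\mathfrak s_{\epsilon_j}=\mathbb RE_j,\quad JE_j=H_j,\quad J\mathfrak s^+_{ij}=\mathfrak s^-_{ij},\quad[\mathfrak s^-_{ij},E_i]=\mathfrak s^+_{ij},\quad[\mathfrak s^-_{ij},\mathfrak s^+_{ij}]=\mathbb RE_j\ \text{ if }n_{ij}\ne0. \tag{6}$$

The elements of $\mathfrak s_{\mathbb C}$ whose holomorphic vector fields on $\mathcal D$ vanish at $o$ form a solvable algebra acting on $F$. By Borel's fixed point theorem they have a common zero $x_0\in F$. Then

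$$(JX)(x_0)=J(X(x_0))\qquad(X\in\mathfrak s). \tag{7}$$

### 4.3. An abelian ideal

Put $\mathfrak m=[\mathfrak g,\mathfrak r]\subset\mathfrak s$. This ideal acts trivially on every composition factor of the adjoint representation. In particular $\mathfrak a\cap\mathfrak m=0$.

The quotient $\mathfrak g/\mathfrak m$ is reductive, and the image of $\mathfrak a$ is a Cartan subalgebra of $\mathfrak s/\mathfrak m$. After conjugating the Iwasawa decomposition, this image is $\mathfrak r/\mathfrak m+\mathfrak a_l$.

Let $\Sigma$ be the set of nonzero $\mathfrak a$-weights of $\mathfrak s/\mathfrak m$. These are the positive restricted roots of the Levi factor. The nonzero weights of $\mathfrak g/\mathfrak s$ are the $-\alpha$ with $\alpha\in\Sigma$, with multiplicities at most $\dim\mathfrak s_\alpha$. For $\alpha\in\Sigma$, the reflection $s_\alpha$ preserves the set of weights of $\mathfrak g$ and the set of weights of $\mathfrak m$. Define

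$$I=\{j:E_j\in\mathfrak m\},\qquad H=\sum_{j\in I}H_j,\qquad E=\sum_{j\in I}E_j.$$

**Lemma 4.3.**

1. *If $i\in I$, $i<j$ and $n_{ij}\ne0$, then $j\in I$.*
2. *A root in $\Sigma$ that involves an index in $I$ has the form $(\epsilon_j-\epsilon_i)/2$ with both $i,j\in I$.*
3. *If $i\notin I$, then $2H_i=[E_i,F_i]$ for some $F_i\in\mathfrak g$ of weight $-\epsilon_i$.*

*Proof.* Part 1 follows from (6). For part 2, let $\alpha\in\Sigma$. There are three cases.

- Suppose $\alpha=\epsilon_j$ or $\epsilon_j/2$. Then $s_\alpha\epsilon_j=-\epsilon_j$ is not a weight of $\mathfrak m$. So $j\notin I$.
- Suppose $\alpha=(\epsilon_j-\epsilon_i)/2$. The weights of $\mathfrak g$ on the line $\epsilon_j+\mathbb R\alpha$ are $\epsilon_i$, $(\epsilon_i+\epsilon_j)/2$ and $\epsilon_j$. So $s_\alpha$ exchanges $\epsilon_i$ and $\epsilon_j$, and $i\in I$ if and only if $j\in I$.
- Suppose $\alpha=(\epsilon_j+\epsilon_i)/2$. Then $[\mathfrak s_{ij}^-,E_i]\not\subset\mathfrak m$. So $i\notin I$ and $(\epsilon_j-\epsilon_i)/2\in\Sigma$. By the previous case, $j\notin I$.

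For part 3, note that $\epsilon_i\in\Sigma$. For $l\ne i$, the only weight on the line $\epsilon_l+\mathbb R\epsilon_i$ is $\epsilon_l$, so $s_{\epsilon_i}$ fixes $\epsilon_l$. The coroot of $\epsilon_i$ is thus $2H_i$. This gives the identity modulo $\mathfrak m$, and $\mathfrak m$ has no zero weight. $\square$

By parts 1 and 2, $\operatorname{ad}H$ has only the eigenvalues $0,\frac12,1$. Its generalized eigenspaces give a grading $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_{1/2}\oplus\mathfrak g_1$, with $\mathfrak g_{1/2},\mathfrak g_1\subset\mathfrak s$. Hence

$$\mathfrak n:=\mathfrak g_1=\sum_{j\in I}\mathbb RE_j+\sum_{i<j\text{ in }I}\mathfrak s^+_{ij}$$

is an abelian ideal. Put $d=\dim\mathfrak n$, $\mathfrak t=J\mathfrak n$ and $T=\exp\mathfrak t$.

If $I$ is empty, then $\mathfrak g$ is spanned by $\mathfrak u$, root vectors and commutators. It is then unimodular, and Lemma 4.1 finishes the proof. So assume that $I\neq\emptyset$.

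The subalgebra $\mathfrak n+\mathfrak t$ is a normal $j$-algebra of tube type. Thus $T$ acts simply transitively on a convex cone $\mathcal C=T\cdot E\subset\mathfrak n$, and on its dual $\mathcal C^*=E^*\circ T$. Here $E^*=\sum_{j\in I}E_j^*$, and $E_j^*$ denotes the $E_j$-coordinate.

For $s\in\mathbb R^I$, define $\Delta^s(tE)=\Delta_*^s(E^*\circ t)$ to be the value at $t$ of the character of $T$ with differential $\sum s_j\epsilon_j$. For $j\in I$ put

$$p_j=\sum_{i\in I,\,i<j}n_{ij},\qquad q_j=\sum_{l\in I,\,l>j}n_{jl},\qquad\delta_j=1+\tfrac12(p_j+q_j).$$

Gindikin's formulas [Gi] state that, when all $s_j$ are large,

$$\begin{aligned}\int_{\mathcal C}e^{-\xi\cdot y}\Delta^{s-\delta}(y)\,dy&=C\,\Delta_*^{-s}(\xi)\prod_{j\in I}\Gamma\big(s_j-\tfrac{p_j}2\big),\\ \int_{\mathcal C^*}e^{-\xi\cdot E}\Delta_*^{s-\delta}(\xi)\,d\xi&=C'\prod_{j\in I}\Gamma\big(s_j-\tfrac{q_j}2\big).\end{aligned} \tag{8}$$

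The constants $C,C'$ do not depend on $s$.

### 4.4. Tube coordinates

Let $\beta$ be an invariant form, and let $X,X'\in\mathfrak n$. The identity $d\beta(H,X,X')=0$ reads $2\beta(X,X')=0$. Taking $\beta=\omega$ shows that the orbits of $\mathfrak n$ are totally real.

So there are holomorphic coordinates $(z,w=x+iy)$ near $x_0$, with $w\in\mathfrak n_{\mathbb C}$, in which $\mathfrak n$ acts by real translations. Put $z_0=z(x_0)$. Every $X\in\mathfrak g$ normalizes $\mathfrak n$, so its holomorphic part has the form

$$(A_Xw+b_X(z))\,\partial_w+v_X(z)\,\partial_z,\qquad A_X=\operatorname{ad}X|_{\mathfrak n}.$$

In particular $\mathfrak g$ acts on the space $Z$ of the variable $z$.

By (7), $\mathfrak t$ fixes $z_0$. Translate $y$ so that $H$ acts linearly on it when $z=z_0$. Since $\mathfrak t$ commutes with $H$, all of $\mathfrak t$ then acts linearly there. Moreover $y(x_0)=E$, because $H=JE$.

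**Claim.** *Every invariant form $\beta$ has a local potential $f(z,y)$ such that, for each $X\in\mathfrak g$, $Xf$ is a pluriharmonic function of $z$ alone.*

To prove this, start with any potential $f_0$ and write $\partial_{x_j}f_0=\operatorname{Re}F_j$, with $F_j$ holomorphic. Since $\beta(\partial_{x_j},\partial_{x_l})=0$, we have $\partial_{w_l}F_j=\partial_{w_j}F_l$. Subtracting the real part of a primitive gives a potential $f(z,y)$.

Now $Xf$ is pluriharmonic and independent of $x$. So it equals $\ell_X\cdot y$ plus a pluriharmonic function of $z$, for some $\ell_X\in\mathfrak n^*$. Thus $\partial_yf$ is equivariant for an affine action of $\mathfrak g$ on $\mathfrak n^*$, with coadjoint linear part and translation part $\ell$.

Add a linear function of $y$ to $f$ so that $\ell_H=0$. Then $\ell:\mathfrak g\to\mathfrak n^*$ intertwines $\operatorname{ad}H$ with $-1$. Since $-1$ is not an eigenvalue of $\operatorname{ad}H$, we get $\ell=0$. This proves the claim.

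Choose such potentials $\varphi$ for $\omega$ and $\sigma$ for $\eta$, both vanishing at $x_0$. On $\{z=z_0\}$ their derivatives along $\mathfrak t$ are constant. So there are $c,c'\in\mathbb R^I$ with

$$e^{-\varphi(z_0,y)}=\Delta^c(y),\qquad e^{-\sigma(z_0,y)}=\Delta^{c'}(y). \tag{9}$$

Strict convexity of $\varphi$ in $y$ gives $c_j>0$.

### 4.5. The reduced spaces

Use $\mu=-\partial_y\varphi\in\mathfrak n^*$ as a coordinate in place of $y$. Its value at $x_0$ is $\mu_0=\sum c_jE_j^*$. The algebra $\mathfrak g$ acts transitively on the $(z,\mu)$-space, by the product of its action on $Z$ and the coadjoint action. Put

$$\varphi_\mu(z)=\varphi+\mu\cdot y,\qquad\sigma_\mu(z)=\sigma+\tfrac12\log\det\varphi_{yy},\qquad\omega_\mu=dd^c_z\varphi_\mu,\qquad\eta_\mu=dd^c_z\sigma_\mu.$$

The form $\omega_\mu$ is a Schur complement of $\omega$, so it is Kähler.

For $X\in\mathfrak g$, both $X\varphi_\mu$ and $X\sigma_\mu$ are pluriharmonic in $z$, and $X\sigma_\mu$ does not depend on $\mu$. So the family $(\omega_\mu,\eta_\mu)$ is equivariant. In particular

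$$P(k):=\mathsf B(\omega_\mu,\eta_\mu)$$

does not depend on $(z,\mu)$. For $j\in I$ let $e_j=\operatorname{tr}_{\mathbb R}(H_j|_{T_{z_0}Z})$, and put $|e|=\sum e_j$.

**Lemma 4.4.** *Each $e_j$ is an integer with $e_j\ge-p_j/2$, and $k^{-|e|}P(k)$ is a polynomial.*

*Proof.* **The exponents.** As a $\mathfrak t$-module, $T_{z_0}Z$ is a quotient of $\mathfrak g/(\mathfrak n+\mathfrak t)$. By Lemma 4.3, the eigenvalues of $H_j$ on $\mathfrak s/(\mathfrak n+\mathfrak t)$ lie in $\{0,\frac12\}$. On $\mathfrak g/\mathfrak s$ they lie in $\{0,\pm\frac12\}$, and $-\frac12$ has multiplicity at most $p_j$. The action on $T_{z_0}Z$ is complex linear, so all real multiplicities there are even. This proves the first assertion.

**Unimodularity.** The stabilizer $\mathfrak g_{\mu_0}$ acts transitively on $Z$ and preserves $\omega_{\mu_0}$ and $\eta_{\mu_0}$. We show that every quotient of $\mathfrak g_{\mu_0}$ is unimodular.

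Apply §4.4 to the pullback of the Bergman metric of $\mathcal D$, and let $f$ be the resulting potential. The map $-\partial_yf$ is equivariant. Up to a constant factor it is a moment map of $\mathfrak n$ for this form, so it is constant along $F$. Its value $\mu_1$ at $x_0$ is therefore fixed by $\mathfrak u$.

As in (9), $\mu_1$ is a combination of the $E_j^*$ with positive coefficients. So $\mathfrak g_{\mu_0}$ is conjugate under $\exp\mathfrak a$ to $\mathfrak g_{\mu_1}=\mathfrak u+\mathfrak s_{\mu_1}$.

The root spaces of $\mathfrak s$ outside $\mathfrak t$ centralize $\mathfrak n$, and so do the $H_i$ with $i\notin I$. Together they span $\mathfrak s_{\mu_1}$, because $T$ acts freely on $\mathcal C^*$. For $i\notin I$, the elements $E_i$ and $F_i$ centralize $\mathfrak n$, since no weight of $\mathfrak n$ involves $\epsilon_i$.

By Lemma 4.3(3), $\mathfrak g_{\mu_1}$ is therefore spanned by elements whose adjoint spectrum is imaginary or zero, and by its own commutators. All of these have trace zero in every quotient algebra.

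**Divisibility.** The image of $\mathfrak g_{1/2}$ in the vector fields on $Z$ is an abelian ideal $\mathfrak v'$ of the image of $\mathfrak g_{\mu_0}$. At $z_0$ it spans the $\frac12$-eigenspace of $H$, which is a complex subspace of dimension $|e|$. By homogeneity all its orbits are complex.

The Euler field $\mu\cdot\partial_\mu$ commutes with $\mathfrak g$ and annihilates each $X\sigma_\mu$. So $\mu\cdot\partial_\mu\sigma_\mu$ is invariant, hence constant. Since $H$ acts on $\mu$ by $-\mu\cdot\partial_\mu$, it follows that the vector field of $H$ on $Z$ preserves $\eta_{\mu_0}$.

The eigenvalues of $H$ on $T_{z_0}Z$ lie in $\{0,\frac12\}$. So $\eta_{\mu_0}$ annihilates the $\frac12$-eigenspace. By homogeneity, $\iota_X\eta_{\mu_0}=0$ for all $X\in\mathfrak v'$. Lemmas 4.2 and 4.1 now show that $P(k)$ is $k^{|e|}$ times a polynomial. $\square$

### 4.6. The gamma integrals

Let $Q$ be a small ball about $E$. Shrink $Z$ to a ball about $z_0$, and choose a ball $O$ about $\mu_0$. Take both so small that $\varphi(z,y)+\mu\cdot y$ has its minimum over $\bar Q$ inside $Q$ for all $(z,\mu)\in\bar Z\times\bar O$.

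We apply (2) and (3) at $x_0$, with $V=Z\times(\mathbb R^d+iQ)$, $W=e^{-k\varphi-\sigma}$ and $\xi=k\mu$.

**The range $\mu\notin O$.** We have $|\partial_z\log W_\xi|\le Ck$ for all $\xi$. The sub-mean-value inequality gives $K_Z[W_\xi](z_0)\le Ck^{2\dim Z}/W_\xi(z_0)$. For some $\varepsilon>0$ we also have

$$e^{k\mu\cdot E}W_{k\mu}(z_0)\ge C^{-1}\int_Qe^{-k(\mu-\mu_0)\cdot(y-E)-Ck|y-E|^2}dy\ge C_1^{-1}e^{\varepsilon k|\mu-\mu_0|}.$$

For the last inequality, integrate over a ball of small fixed radius $r_0$ centred at $E-2r_0(\mu-\mu_0)/|\mu-\mu_0|$. So this range contributes $O(k^{-\infty})$ to (3).

**The range $\mu\in O$.** Write $\simeq$ for equality up to a uniform factor $1+O(k^{-\infty})$. Laplace's method gives

$$W_{k\mu}(z)\sim(2\pi/k)^{d/2}e^{-k\varphi_\mu(z)-\sigma_\mu(z)}\Big(1+\sum_{l\ge1}\gamma_l(z,\mu)k^{-l}\Big).$$

The $\gamma_l$ are unchanged by affine changes of $y$, and by adding functions of $z$ to $\varphi$ and $\sigma$. By the Claim they are $\mathfrak g$-invariant, hence constant. Thus $W_{k\mu}\simeq\kappa(k)e^{-k\varphi_\mu-\sigma_\mu}$, with $\kappa(k)$ independent of $(z,\mu)$. Monotonicity in the weight and (2) give

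$$K_Z[W_{k\mu}](z_0)\simeq\frac{P(k)\det(\partial\bar\partial\varphi_\mu)(z_0)}{W_{k\mu}(z_0)}.$$

Equivariance under $T$ shows that $\det(\partial\bar\partial\varphi_\mu)(z_0)$ is a constant multiple of $\Delta_*^e(\mu)=k^{-|e|}\Delta_*^e(\xi)$.

Put $s=kc+c'+\delta$. The Hessian of $-\log\Delta^c$ is $T$-invariant, so this function is strictly convex on all of $\mathcal C$. Enlarging $Q$ to $\mathcal C$ therefore changes $W_{k\mu}(z_0)$ by an exponentially small relative error. By (8) and (9),

$$W_\xi(z_0)\simeq C\Delta_*^{-s}(\xi)\prod_{j\in I}\Gamma(s_j-p_j/2).$$

By Legendre duality, $\mu\cdot E-\log\Delta_*^c(\mu)$ is strictly convex on $\mathcal C^*$, with its minimum at $\mu_0$. So we may likewise enlarge $O$ to $\mathcal C^*$ in (3).

Apply the second formula in (8) with $s+e+\delta$ in place of $s$. Up to a constant independent of $k$, the series $\mathsf B(\omega,\eta)(x_0)$ is the asymptotic expansion of

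$$k^{-|e|}P(k)\prod_{j\in I}\frac{\Gamma(s_j+e_j+1+p_j/2)}{\Gamma(s_j-p_j/2)}.$$

In each quotient the arguments differ by $1+p_j+e_j$, which is a positive integer by Lemma 4.4. Each $s_j$ is affine in $k$, so the product is a polynomial in $k$. So is $k^{-|e|}P(k)$. This proves Theorem B. $\square$

## 5. Proof of Theorem C

The flat fibres of Lemma 2.1 multiply the untwisted weight on the base by $(\det Y)^{-1/2}$, and the twisted weight by $(\det Y)^{1/2}$. We choose them so that a cancellation occurs only in the untwisted weight.

For $(u,\zeta)\in\mathbb C^2$ put $a=\operatorname{Im}u-|\zeta|^2$ and $b=a-1$. The domain $N=\{b>0\}$ is biholomorphic to $\mathbb B^2$. Define

$$\varphi_N=-\log b-a,\qquad\tau=\begin{pmatrix}i/2&v^t\\ v&uI_2-ivv^t\end{pmatrix},\qquad v=\begin{pmatrix}\zeta\\ i\zeta\end{pmatrix}.$$

The Schur complement of the first entry of $Y=\operatorname{Im}\tau$ is $aI_2$. So $Y>0$ and $\det Y=a^2/2$. On $M=N\times\mathbb C^3$ take the trivial line bundle with $\varphi=\varphi_N+q$.

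**Geometry.** The Levi form of a function $F(a)$ is $F''|\partial a|^2-F'|d\zeta|^2$. Hence $\varphi_N$ is strictly psh, and

$$\det g_N=\frac a{4b^3},\qquad\det g=\frac1{2ab^3}.$$

The form $\operatorname{Ric}=dd^c(\log a+3\log b)$ is pulled back from $N$. Its eigenvalues relative to $\omega_N$ are $-3-b^2/a^2$ and $-(4a-1)/a^2$. Both lie in $(-4,0)$, so $-4\omega\le\operatorname{Ric}\le0$.

The form $\omega$ dominates the complete metric $-dd^c\log b$ of $N$. So a curve of finite length stays over a compact subset of $N$. By Lemma 2.1, $p$ and $p'$ are then bounded along it. Thus $g$ is complete.

**Kernels on $N$.** For a weight $f(a)$ put $\hat f(\xi)=\int_1^\infty e^{-\xi a}f(a)\,da$. For the two weights below, $\hat f(\xi)$ is finite exactly when $\xi>k$. Formula (3) and the Fock kernel in $\zeta$ give

$$K_N[f]=\frac1{4\pi^2}\int_k^\infty\frac{\xi e^{-\xi a}}{\hat f(\xi)}\,d\xi. \tag{10}$$

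**The untwisted kernel.** Here $W=e^{-k\varphi_N}\det g$, and

$$W(\det Y)^{1/2}=\frac f{2\sqrt2},\qquad f=b^{k-3}e^{ka}.$$

For $k\ge3$ we have $\hat f(k+s)=(k-3)!\,e^{-s}s^{2-k}$. So (10) gives $K_N[f]=e^{k\varphi_N}(k-2)(ka-1)/4\pi^2$. By (4),

$$\mathcal B_k=\pi^{-5}k^3(k-2)\Big(k-\frac1a\Big).$$

Hence $a_j=0$ for $j>5$.

**The twisted kernel.** Here $W=e^{-k\varphi_N}$, and $W(\det Y)^{1/2}=f/\sqrt2$ with $f=ab^ke^{ka}$. Now

$$\hat f(k+s)=k!\,e^{-s}s^{-k-2}(s+k+1).$$

Use (4) and (10), and substitute $t=sb$. The Bergman function of $L^k\otimes K_M$ is

$$\tilde{\mathcal B}_k=\frac{e^{-k\varphi}K_M[e^{-k\varphi}]}{\det g}=\frac{k^3}{\pi^5\,k!}\int_0^\infty\Big(1-\frac b{t+(k+1)b}\Big)t^{k+2}e^{-t}\,dt. \tag{11}$$

With $t=kt'$ this is a Laplace integral concentrated at $t'=1$. Near $t'=1$ its amplitude is smooth in $(t',b,1/k)$ for $0\le b\le1$. Each $b$-derivative of the amplitude grows at most like a fixed power of $t'$ or $1/t'$, uniformly in $b$ and $k$. So the $\tilde a_j$ extend smoothly to $b=0$, and the expansion may be differentiated there.

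The coefficient of $b^4$ in the Taylor expansion of $\pi^5\tilde{\mathcal B}_k$ at $b=0$ is

$$\frac{k^3(k+1)^3(k-2)!}{k!}=\frac{k^2(k+1)^3}{k-1}=\text{polynomial}+8\sum_{l\ge1}k^{-l}.$$

Thus the $b^4$-coefficient of $\tilde a_j$ is $8$ for every $j\ge6$. None of these functions vanishes identically on $M$.

Finally, taking the product with Euclidean $\mathbb C^{n-5}$ multiplies both Bergman functions by $(k/\pi)^{n-5}$. It leaves every $a_j$ and $\tilde a_j$ unchanged. $\square$

## 6. Proof of Theorem D

Write $\log z_j=y_j+ix_j$, and in this section put $\rho=1-|y|^2$. Locally $\Omega$ is the tube over the unit ball of $\mathbb R^3$. So it is strictly pseudoconvex, with real-analytic boundary $S^2\times\mathbb T^3$. The letter $c$ denotes various positive constants.

**The contact form.** Put $\theta=\sum y_j\,dx_j$. The local CR automorphisms $(y,x)\mapsto(Ry,Rx+x')$, with $R\in SO(3)$, act transitively on $\partial\Omega$. They preserve both $\theta$ and the closed form $\bigwedge_j dz_j/z_j$.

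So $\theta$ is volume-normalized with respect to a constant multiple of that form. By Lee's criterion [Le, Theorem 4.2], $\theta$ is pseudo-Einstein.

The same invariance gives $\theta\wedge(d\theta)^2=c\,dx\,dS(y)$ as measures. By its transformation law, Fefferman's measure in the coordinates $z$ is $c|z_1z_2z_3|^{3/2}dx\,dS(y)$. Both measures have the form $c\,e^{2\beta\cdot y}dx\,dS$, with $\beta=0$ or $\beta=(\frac34,\frac34,\frac34)$.

**A lattice sum.** Let $\Lambda=2(\mathbb Z^3+\beta)$, and write $r=|\xi|$. For $t>|y|$,

$$\int_{\mathbb R^3}e^{-tr+\xi\cdot y}d\xi=\frac{8\pi t}{(t^2-|y|^2)^2}.$$

Poisson summation therefore gives

$$\sum_{\xi\in\Lambda}e^{-tr+\xi\cdot y}=\sum_{\nu\in\mathbb Z^3}\frac{\pi t\,e^{-2\pi i\nu\cdot\beta}}{\big(t^2-|y|^2+\pi^2|\nu|^2-2\pi i\,\nu\cdot y\big)^2}.$$

The terms with $\nu\ne0$ are $O(|\nu|^{-4})$ on a complex neighbourhood of $\{1\le t\le2,\ |y|\le1\}$. Write $\equiv$ for equality modulo functions that are real analytic up to and across the boundary. Then

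$$G(t,y):=\sum_{\xi\in\Lambda\setminus0}e^{-tr+\xi\cdot y}\equiv\frac{\pi t}{(t^2-|y|^2)^2}\qquad(1\le t\le2). \tag{12}$$

Put $G_j=\sum_{\xi\in\Lambda\setminus0}r^je^{-r+\xi\cdot y}$. We have

$$G_j=(-\partial_t)^jG|_{t=1}\quad(j\ge0),\qquad G_{-j}=\int_1^\infty\frac{(t-1)^{j-1}}{(j-1)!}\,G\,dt\quad(j\ge1).$$

The part $t\ge2$ of the integral is real analytic near $|y|\le1$. By (12), the functions $\rho^4G_0$, $\rho^4G_1$ and $\rho^4G_2$ are real analytic across the boundary, and

$$G_1\equiv\frac{\pi(3+|y|^2)}{\rho^3},\qquad G_{-1}\equiv\frac\pi{2\rho},\qquad G_{-2}=-\frac\pi4\log\rho+O(1),\qquad G_{-3}=O(1). \tag{13}$$

**The Szegő kernel.** The monomials $z^\alpha$, $\alpha\in\mathbb Z^3$, form an orthogonal basis of the Hardy space. With $\xi=2(\alpha+\beta)$, their squared norms are $c\sinh r/r$. Since $r/\sinh r=2re^{-r}+O(e^{-2r})$, the Szegő kernel on the diagonal is

$$c\,e^{-2\beta\cdot y}\sum_{\xi\in\Lambda}\frac r{\sinh r}\,e^{\xi\cdot y}\equiv c\,e^{-2\beta\cdot y}\,\frac{3+|y|^2}{\rho^3}.$$

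It has no logarithmic term, for either measure.

**The Bergman kernel.** Take $\beta=0$ and $\xi=2\alpha$. The squared $L^2(\Omega)$-norm of $z^\alpha/(z_1z_2z_3)$ is

$$c\int_{|y|<1}e^{\xi\cdot y}dy=c\,\frac{r\cosh r-\sinh r}{r^3}.$$

For $\xi\ne0$ we have $r\ge2$, and

$$\frac{r^3}{r\cosh r-\sinh r}=2e^{-r}\big(r^2+r+1+r^{-1}+r^{-2}+O(r^{-3})\big).$$

The error terms sum to $O(G_{-3})$. By (13), the Bergman kernel satisfies

$$|z_1z_2z_3|^2K_\Omega(z,z)=\phi_0\,\rho^{-4}-c\log\rho+O(1),$$

with $\phi_0$ real analytic across $\partial\Omega$. Compare this with Fefferman's expansion $K_\Omega=\phi\rho^{-4}+\psi\log\rho$. It follows that $\psi=-c\,|z_1z_2z_3|^{-2}\ne0$ on $\partial\Omega$. $\square$
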